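\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\bM}{\overline{M}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Anchored Cheeger--Gromov limits\\ and matched frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Burgos, Flores and S\'anchez proved that two anchored $C^2$ limits of a sequence
of semi-Riemannian manifolds are isometric, provided that one is geodesically
complete for some causal type and the other is inextensible. We give a short
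proof. The isometry is defined directly, by matching frames of the two limits
which are approached by the same sequence of frames. The tools are continuous
dependence for ordinary differential equations, Brouwer's fixed point theorem
and a touching ball, and the three causal types are treated at once. The proof
only needs $C^1$ convergence, and an example shows that $C^0$ convergence is not
enough. As a complement, we shorten the proof of uniqueness for limits of
spacetimes anchored by temporal functions.
\end{abstract}

\tableofcontents

\section{Introduction}

{\bf The uniqueness problem for indefinite metrics.} A pointed sequence of
Riemannian manifolds has at most one complete Cheeger--Gromov limit. The reason
is that the transition maps between two limits almost preserve lengths, and so
are equicontinuous. For indefinite metrics these maps may contain arbitrarily
large boosts. Anderson \cite{Anderson} drew attention to this obstacle, and
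Mounoud's results \cite{Mounoud} show that uniqueness fails even for flat
Lorentzian tori.

Burgos, Flores and S\'anchez \cite{BFS} restored uniqueness by adding to each
basepoint an \emph{anchor}, that is, a maximal negative definite subspace of the
tangent space, which must converge too. The purpose of this note is to give a
simpler proof of their theorem.

\subsection{Overview}

\noindent{\bf The result.} The following is \cite[Theorem 1.1]{BFS}, where the
convergence is assumed to be $C^2$. The terminology is recalled in
\S\ref{sec:def}.

\begin{theorem}\label{thm:main}
Let a sequence $\{(M_i,g_i,\B_{p_i})\}$ of anchored semi-Riemannian manifolds
converge in $C^1$ (for instance, in $C^2$) both to $(M,g,\B_p)$ and to
$(\tilde M,\tilde g,\B_{\tilde p})$. Suppose that one of these limits is
geodesically complete for some causal type, and that the other is
$C^2$-inextensible. Then there is an isometry $F:(M,g)\to(\tilde M,\tilde g)$
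with $F(p)=\tilde p$ and $dF(\B_p)=\B_{\tilde p}$.
\end{theorem}

\noindent{\bf Transition maps vs matched frames.} The proof in
\cite[\S 5.3]{BFS} studies the transition maps $\tilde\phi_i^{-1}\circ\phi_i$
between the limits. It builds auxiliary Riemannian metrics near the basepoints,
shows that these maps are quasi-isometries for them, and proves their $C^1$
convergence. The limit map is then shown to be injective and is continued along
geodesics by changing the anchors. The lightlike case needs a further
construction of broken geodesics, based on Taylor estimates.

Our proof does not use the transition maps. It rests on the following rule.
\begin{quote}
\emph{Match a frame of $M$ with a frame of $\tilde M$ when a single sequence of
frames of the $M_i$ converges to both, and let $F$ send the base point of the
first to the base point of the second.}
\end{quote}
Matched frames remain matched when they are carried along geodesics. This shows
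that $F$ is well defined and is the identity in normal coordinates. Injectivity
needs no separate proof, because the rule is symmetric. Finally, the domain of
$F$ is a union of geodesics of the complete type, and an open set with this
property can have no boundary.

\smallskip
\noindent{\bf Relation to earlier work.} The rule comes from Geroch
\cite{Geroch}. For smooth one-parameter families of spacetimes, he identified
points of different limits through a common convergent family of frames, and he
obtained rigidity by transporting frames along broken geodesics (see also
\cite[\S 3]{BHJ} and \cite[Remark 5.30]{BFS}). Here we make his idea work for
sequences, where no smooth dependence on a parameter is available;
Lemma~\ref{lem:shoot} is the substitute.

Another close result is due to Mounoud \cite[Proposition 2.3]{Mounoud}, who
follows Ebin \cite{Ebin}. He uses exponential maps to extract a convergent
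subsequence from diffeomorphisms of a fixed manifold which relate two
$C^2$-convergent sequences of metrics and are bounded to first order at one
point. The use of the anchors in Lemma~\ref{lem:anchor} and the idea of
spreading $F$ along geodesics of the complete type are those of \cite{BFS}. The
touching ball is the familiar device from proofs of the strong maximum principle,
as in Bony \cite{Bony}. No result of \cite{BFS} is assumed.

\subsection{Outline by sections}

\noindent{\bf \S\ref{sec:prelim}, \S\ref{sec:unique}. Anchored limits.}
Section~\ref{sec:prelim} contains the definitions and two lemmas about a single
limit. Theorem~\ref{thm:main} is proved in \S\ref{sec:matched} and
\S\ref{sec:proof}. In \S\ref{sec:C0} we show that it fails for $C^0$
convergence.

\smallskip
\noindent{\bf \S\ref{sec:temporal}. Temporal functions.} This section is a
complement, independent of the proof of Theorem~\ref{thm:main}. It reproves the
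other convergence theorem of \cite{BFS}, for spacetimes anchored by temporal
functions, with a three-line argument on integral curves in place of the local
Lorentzian distance. The results of \cite{BFS} on the existence of temporal
functions and on the null distance are not revisited.

\section{Preliminaries on anchored convergence and frames}\label{sec:prelim}

\subsection{Anchored convergence}\label{sec:def}

Manifolds are connected, Hausdorff, of dimension $n$ and, until
\S\ref{sec:temporal}, without boundary. Metrics have index $\nu$ and are at least
$C^2$, and embeddings are at least $C^3$.

The \emph{causal types} of nonzero vectors, and so of nonconstant geodesics, are
timelike, spacelike and lightlike. A metric is \emph{geodesically complete for
some causal type} if, for one of the types which occur in its signature, all the
maximal geodesics of that type are defined on $\R$. It is
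\emph{$C^2$-inextensible} if the manifold is not isometric to a proper open
subset of a manifold with a $C^2$ metric.

\begin{definition}[{\cite[\S 5.2]{BFS}}]\label{def:conv}
An \emph{anchor} of $(M,g)$ at $p$ is a negative definite subspace
$\B_p\subset T_pM$ of dimension $\nu$. A sequence $(M_i,g_i,\B_{p_i})$
\emph{converges in $C^k$} to $(M,g,\B_p)$ if there are open sets $U_i\subset M$,
which contain any given compact set for large $i$, and diffeomorphisms $\phi_i$
from $U_i$ onto open neighborhoods of $p_i$ in $M_i$, such that
\[
\phi_i^*g_i\to g \ \text{ in $C^k$ on compact sets},\qquad
\phi_i^{-1}(p_i)\to p,\qquad d\phi_i^{-1}(\B_{p_i})\to\B_p .
\]
\end{definition}

\subsection{Transport of frames}

A \emph{frame} at $x\in M$ is a linear isomorphism $b:\R^n\to T_xM$. We write
$\pi(b)=x$, and $LM$ for the bundle of frames. Given $\xi\in\R^n$, let
\[
b\star\xi:=\text{the parallel transport of $b$ along the geodesic }
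t\mapsto\exp(t\,b\xi),\quad 0\le t\le1,
\]
whenever this geodesic exists. Thus $b\star0=b$ and
$\pi(b\star\xi)=\exp(b\xi)$. The \emph{normal chart} of $b$ is the inverse of
$\xi\mapsto\exp(b\xi)$ near $0$; it is at least $C^1$.

Fix a $C^1$ limit $M$. For points $q_i\in M_i$, we say that \emph{$q_i\to q$ in
$M$} if $\phi_i^{-1}(q_i)$ is defined for large $i$ and tends to $q$. Likewise,
for frames $b_i\in LM_i$, we say that \emph{$b_i\to b$ in $M$} if
$d\phi_i^{-1}\circ b_i\to b$ in $LM$.

\begin{lemma}\label{lem:ode}
If $b_i\to b$ in $M$, $\xi_i\to\xi$ and $b\star\xi$ is defined, then
$b_i\star\xi_i$ is defined for large $i$, and $b_i\star\xi_i\to b\star\xi$ in
$M$.
\end{lemma}

\begin{proof}
The frame $b\star\xi$ is obtained by following for unit time the $C^1$ vector
field $X$ on $LM\times\R^n$ given in coordinates by
\[
\dot x^k=b^k_a\,\xi^a,\qquad
\dot b^k_a=-\Gamma^k_{lm}(x)\,b^l_c\,\xi^c\,b^m_a,\qquad \dot\xi=0 .
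\]
The metrics $\phi_i^*g_i$ define fields $X_i$ over $U_i$ in the same way, and
$C^1$ convergence gives $X_i\to X$ uniformly on compact sets. Now apply the
continuous dependence of solutions on the initial point and on the vector field
\cite[Ch.~II, Theorem 3.2]{Hartman}. As the integral curve of $X$ from $(b,\xi)$
is unique and exists on $[0,1]$, the integral curves of $X_i$ from
$(d\phi_i^{-1}\circ b_i,\xi_i)$ exist on $[0,1]$ for large $i$ and converge
uniformly to it. Their final frames are sent by $d\phi_i$ to $b_i\star\xi_i$.
\end{proof}

\begin{lemma}\label{lem:shoot}
If $b_i\to b$ and $q_i\to\pi(b)$ in $M$, then there are $\xi_i\to0$ such that
$q_i=\pi(b_i\star\xi_i)$ for large $i$.
\end{lemma}

\begin{proof}
Let $\kappa$ be the normal chart of $b$ and $K$ a closed ball about $0$ in its
range. Put
\[
f_i(\xi)=\kappa\circ\phi_i^{-1}\big(\pi(b_i\star\xi)\big),\qquad
y_i=\kappa\circ\phi_i^{-1}(q_i)\to0 .
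\]
By Lemma~\ref{lem:ode}, $f_i(\xi_i)\to\xi$ whenever $\xi_i\to\xi$ in $K$, and the
same holds along subsequences. As $K$ is compact, the continuous maps $f_i$ are
therefore defined on all of $K$ for large $i$, and tend uniformly to the
identity. So the maps $\xi\mapsto\xi-f_i(\xi)+y_i$ tend uniformly to $0$. For
large $i$ they send $K$ into itself and, by Brouwer's theorem, have fixed points
$\xi_i$. Then $\xi_i\to0$ and $f_i(\xi_i)=y_i$.
\end{proof}

\section{Uniqueness of anchored limits}\label{sec:unique}

Let $(M,g,\B_p)$ and $(\tilde M,\tilde g,\B_{\tilde p})$ be two $C^1$ limits of
the same sequence, with embeddings $\phi_i$ and $\tilde\phi_i$. The two lemmas
above apply to each of them.

\subsection{The isometry defined by matched frames}\label{sec:matched}

\begin{definition}
A pair $(b,\tilde b)\in LM\times L\tilde M$ is \emph{matched} if some sequence
$b_i\in LM_i$ satisfies both $b_i\to b$ in $M$ and $b_i\to\tilde b$ in
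$\tilde M$. The sets formed by the points $\pi(b)$ and $\pi(\tilde b)$, as
$(b,\tilde b)$ ranges over the matched pairs, are denoted by $D\subset M$ and
$\tilde D\subset\tilde M$.
\end{definition}

For a matched pair and $\xi\in\R^n$, we have
\begin{equation}\label{eq:iso}
g(b\xi,b\xi)=\lim_i g_i(b_i\xi,b_i\xi)=\tilde g(\tilde b\xi,\tilde b\xi).
\end{equation}
Moreover, applying Lemma~\ref{lem:ode} to $b_i\star\xi$ in each limit,
\begin{equation}\label{eq:prop}
(b\star\xi,\ \tilde b\star\xi)\ \text{ is matched whenever both frames are
defined.}
\end{equation}

\begin{proposition}\label{prop:F}
The sets $D$ and $\tilde D$ are open, and there is an isometry
$F:D\to\tilde D$ such that $F(\pi(b))=\pi(\tilde b)$ and $dF\circ b=\tilde b$ for
every matched pair $(b,\tilde b)$.
\end{proposition}

\begin{proof}
Let $(b,\tilde b)$ and $(c,\tilde c)$ be matched through sequences $b_i$ and
$c_i$, and suppose that $\pi(b)=\pi(c)$. Lemma~\ref{lem:shoot}, applied in $M$,
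gives $\xi_i\to0$ with $\pi(c_i)=\pi(b_i\star\xi_i)$. In $\tilde M$, the left side
tends to $\pi(\tilde c)$, and the right side tends to $\pi(\tilde b)$ by
Lemma~\ref{lem:ode}. Hence $\pi(\tilde b)=\pi(\tilde c)$, and $F$ is well
defined. Exchanging the two limits, we see that $F:D\to\tilde D$ is a bijection.

For a matched pair and all small $\xi$, \eqref{eq:prop} gives
\[
\exp(b\xi)\in D,\qquad \exp(\tilde b\xi)\in\tilde D,\qquad
F(\exp(b\xi))=\exp(\tilde b\xi).
\]
So $D$ and $\tilde D$ are open, and $F$ is the identity in the normal charts of
$b$ and $\tilde b$. Thus $F$ is a $C^1$ diffeomorphism with
$dF\circ b=\tilde b$. Every point of $D$ carries a matched frame, so
$F^*\tilde g=g$ by \eqref{eq:iso}.
\end{proof}

\begin{remark}[Regularity]\label{rem:reg}
For smooth metrics the normal charts are smooth, and so is $F$. For $C^2$
metrics, $F$ is $C^3$. Indeed, $dF\circ(b\star\xi)=\tilde b\star\xi$ by
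\eqref{eq:prop}, and both frames are $C^1$ functions of the normal coordinate
$\xi$. So $F$ is $C^2$. The transformation law of the Christoffel symbols then
expresses the second derivatives of $F$ as $C^1$ functions.
\end{remark}

\subsection{Anchors and completeness}\label{sec:proof}

The anchors are needed only to produce one matched pair.

\begin{lemma}\label{lem:anchor}
After passing to a subsequence, there is a matched pair $(b,\tilde b)$ at
$(p,\tilde p)$ such that the first $\nu$ vectors of $b$ span $\B_p$ and those of
$\tilde b$ span $\B_{\tilde p}$.
\end{lemma}

\begin{proof}
Take an orthonormal frame $b_i$ at $p_i$ whose first $\nu$ vectors span
$\B_{p_i}$. It is also orthonormal for the positive definite product $g_i^+$ on
$T_{p_i}M_i$ obtained by changing the sign of $g_i$ on $\B_{p_i}$. This product
depends continuously on the metric and the anchor. So, in a chart around $p$,
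$\phi_i^*g_i^+$ tends to the analogous product $g^+$ on $T_pM$. Hence the frames
$d\phi_i^{-1}\circ b_i$ are bounded, and a subsequence tends to a
$g^+$-orthonormal frame $b$, whose first $\nu$ vectors span $\B_p$. A second
extraction gives $\tilde b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By symmetry, assume that $\tilde M$ is complete for a given causal type and that
$M$ is inextensible. Pass once and for all to the subsequence of
Lemma~\ref{lem:anchor}. Then the isometry $F:D\to\tilde D$ of
Proposition~\ref{prop:F} satisfies $p\in D$, $F(p)=\tilde p$ and
$dF(\B_p)=\B_{\tilde p}$. It suffices to prove $D=M$, because inextensibility
then forces $\tilde D=\tilde M$.

First, \emph{a geodesic of the given type which meets $D$ lies in $D$.} Indeed,
write it as $t\mapsto\exp(t\,b\xi)$, with $(b,\tilde b)$ matched. By
\eqref{eq:iso}, $\tilde b\xi$ has the same type as $b\xi$. So
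$\tilde b\star t\xi$ is defined for all $t$, and \eqref{eq:prop} applies.

Suppose that $D\ne M$. As $M$ is connected, some chart with range $\R^n$ contains
both a point $z\in D$ and a point outside $D$. Among the points of the chart
outside $D$, let $r$ be nearest to $z$ in the Euclidean distance. The open ball
with center $z$ and radius $|r-z|$ lies in $D$, and $r$ is on its boundary
sphere.

The vectors of the given type span $T_rM$. In the timelike and spacelike cases
they form a nonempty open set. In the lightlike case they include all the vectors
$e\pm e'$, with $e$ a timelike and $e'$ a spacelike member of an orthonormal
basis. So one of them is transverse to the sphere at $r$. Its geodesic meets the
ball, and hence lies in $D$. This gives $r\in D$, a contradiction.
\end{proof}

\begin{remark}
Proposition~\ref{prop:F} and Lemma~\ref{lem:anchor} use no global hypothesis. By
\eqref{eq:prop}, $D$ contains $\exp_p(v)$ whenever this point and
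$\exp_{\tilde p}(dF(v))$ both exist. This recovers the local uniqueness theorem
\cite[Theorem 5.15]{BFS}, including its extension to normal neighborhoods.
\end{remark}

\subsection{Failure under $C^0$ convergence}\label{sec:C0}

Under $C^0$ convergence, a large boost can be undone in a small neighborhood of
the basepoint, so that the anchor does not detect it. We insert a logarithmic
cut-off in the unanchored example \cite[Example 5.8(b)]{BFS}.

\begin{example}
On $\R^2$, let $\eta=-2\,du\,dv$ and $g=e^f\eta$, where $f\not\equiv0$ is smooth
with compact support in $\{u>1\}$. Then $\partial_u\partial_vf\not\equiv0$, so
$g$ is not flat. Its lightlike geodesics are the coordinate lines, with affine
parameter $\int e^fdu$ or $\int e^fdv$. Thus $g$ is lightlike complete, and
therefore inextensible \cite[Proposition 6.16]{BEE}. Anchor both metrics by
$\B=\R(\partial_u+\partial_v)$ at the origin. The constant sequence
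$(\R^2,g,\B)$ converges to itself. We claim that it also converges in $C^0$ to
the complete flat plane $(\R^2,\eta,\B)$.

Choose a smooth $\beta$ with $0\le\beta'\le1$, equal to $0$ on $(-\infty,-2]$ and
to $1$ on $[0,\infty)$. For $i\ge2$ and $x=(u,v)$, put
\[
\theta_i(x)=i\,\beta\big(i^{-2}\log(i|x|)\big),\qquad
\phi_i(x)=e^{\theta_i(x)Q}x,\qquad Q=\operatorname{diag}(-1,1).
\]
Then $\theta_i=0$ near the origin, $\theta_i=i$ for $|x|\ge1/i$, and
$|x|\,|d\theta_i|\le1/i$. In
\[
d\phi_i=e^{\theta_iQ}\,(I+Qx\otimes d\theta_i),
\]
the first factor preserves $\eta$ and the second is within $1/i$ of the identity.
So $\phi_i^*\eta\to\eta$ uniformly, and $\phi_i$ is a local diffeomorphism. It is
a boost outside a compact set, hence a proper map, hence a diffeomorphism of
$\R^2$. Since $|u\circ\phi_i|\le\max\{1/i,\,e^{-i}|u|\}$, the function
$f\circ\phi_i$ vanishes on any given compact set for large $i$. Therefore
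$\phi_i^*g\to\eta$ in $C^0$ on compact sets. The anchors converge because
$\phi_i$ is the identity near the origin.
\end{example}

\section{Limits of globally hyperbolic spacetimes}\label{sec:temporal}

In this section everything is smooth, and spacetimes may have a timelike
boundary. The embeddings $\phi_i$ are still diffeomorphisms onto open subsets, so
they preserve boundaries. A Riemannian metric is called complete when its
distance is; its closed balls are then compact \cite[Theorem 2.5.28]{BBI}.

\subsection{Spacetimes with a timelike vector field}

A unit timelike vector field $T$ defines the \emph{Wick-rotated} Riemannian
metric $h=g+2\,g(T,\cdot)^2$. Conversely, $g=h-2\,h(T,\cdot)^2$. A sequence
$(\bM_i,g_i,T_i,p_i)$ \emph{converges in $C^k$} to $(\bM,g,T,p)$ if the metrics
and basepoints converge as in Definition~\ref{def:conv}, and
$(\phi_i^{-1})_*T_i\to T$ in $C^k$ on compact sets.

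The next result is \cite[Theorem 6.4]{BFS}. The first half of its proof is the
usual Riemannian argument. The second half replaces the study of local Lorentzian
distances; compare \cite[Lemma 4.8]{KM} for a similar statement about frame
fields.

\begin{proposition}\label{prop:wick}
Let $(\bM,g,T,p)$ and $(\bM',g',T',p')$ be $C^0$ limits of the same sequence,
with complete Wick-rotated metrics $h$ and $h'$. Then there is an isometry
$F:(\bM,g)\to(\bM',g')$ with $F(p)=p'$ and $F_*T=T'$.
\end{proposition}

\begin{proof}
The Wick-rotated metrics of the sequence converge in $C^0$ to $h$ and to $h'$.
So, on any fixed ball, the embeddings $\phi_i$ and $\phi_i'$ change lengths by
factors tending to $1$. Fix $R>0$. For large $i$, each point of $\phi_i(B(p,R))$
is joined to $p_i$ by a curve shorter than $2R$, and no such curve can leave
$\phi_i'(B(p',3R))$. Hence $\psi_i=(\phi_i')^{-1}\circ\phi_i$ is defined on
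$B(p,R)$, with $\|d\psi_i\|\le1+o(1)$ and $\psi_i(p)\to p'$. The same holds for
$\psi_i^{-1}$. By the Arzel\`a--Ascoli theorem, along a subsequence these maps
converge locally uniformly to mutually inverse $1$-Lipschitz maps $F$ and
$F^{-1}$. A distance-preserving bijection of Riemannian manifolds is a smooth
isometry \cite{MS}, so $F^*h'=h$.\footnote{When there is a boundary, $F$ is a
length-preserving homeomorphism, and \cite{MS} applies separately to the
interiors and to the boundary components. As $F$ preserves the distance to the
boundary and nearest boundary points, it reads $(y,s)\mapsto(F(y),s)$ in boundary
normal coordinates. So it is smooth up to the boundary.}

Let $S_i\to T$ and $S_i'\to T'$ be the pullbacks of $T_i$, and let $c$ be a short
integral curve of $T$ in the interior of $\bM$. As $d\psi_i$ is locally bounded
and sends $S_i$ to $S_i'$, in a chart we have
\[
\tfrac{d}{dt}(\psi_i\circ c)=S_i'(\psi_i\circ c)+d\psi_i(T-S_i)
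\longrightarrow T'(F\circ c)\qquad\text{uniformly.}
\]
So $F\circ c$ is an integral curve of $T'$. Thus $F_*T=T'$ in the interior, and
everywhere by continuity. Since $h$ and $T$ determine $g$, we get $F^*g'=g$.
\end{proof}

\subsection{Spacetimes with a temporal function}

A function $\tau$ is \emph{temporal} if its gradient is timelike and
past-directed, and \emph{adapted} if this gradient is tangent to the boundary.
Let $g^\tau$ be the metric conformal to $g$ for which the gradient is unit; from
now on $\nabla\tau$ is taken with respect to $g^\tau$. The corresponding
Wick-rotated metric is $g^\tau+2\,d\tau^2$. As in \cite{BFS}, causal curves are
locally Lipschitz with causal velocity almost everywhere, and \emph{globally
hyperbolic} means that there are no closed causal curves and that all the sets
$J^+(x)\cap J^-(y)$ are compact.

\begin{theorem}[{\cite[Theorem 1.3]{BFS}}]
Let $\tau_i$ be adapted temporal functions on spacetimes $(\bM_i,g_i)$, with
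complete Wick-rotated metrics $h_i$, and let $k\ge0$. Suppose that
$(\bM_i,h_i,p_i)$ converges in $C^k$ to a complete Riemannian manifold
$(\bM,h,p)$ through embeddings $\phi_i$, and that $\tau_i\circ\phi_i\to\tau$ in
$C^{k+1}$ on compact sets.

Then $g=h-2\,d\tau^2$ is globally hyperbolic, and $\tau$ is an adapted temporal
function which is $\frac12h$-steep, that is, $d\tau(v)\ge|v|_h/\sqrt2$ for all
future causal $v$. The sequence $(\bM_i,g_i^{\tau_i},\nabla\tau_i,p_i)$ converges
in $C^k$ to $(\bM,g,\nabla\tau,p)$, and it has no other limit with complete
Wick-rotated metric, up to isometries.
\end{theorem}

\begin{proof}
The identities $g_i^{\tau_i}=h_i-2\,d\tau_i^2$, $|d\tau_i|_{h_i}=1$ and
$\nabla\tau_i=-\operatorname{grad}_{h_i}\tau_i$ pass to the limit in $C^k$, and
so does tangency to the boundary. Hence $g$ is Lorentzian, $\nabla\tau$ is unit
timelike and tangent to the boundary, and the stated convergence holds.
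Uniqueness is Proposition~\ref{prop:wick}.

Orient time so that $\tau$ increases to the future. A vector $v\ne0$ is future
causal if and only if $|v|_h\le\sqrt2\,d\tau(v)$. This gives the steepness and
excludes closed causal curves. It also shows that the causal curves from $x$ to
$y$, parametrized by $\tau$, are exactly the $\sqrt2$-Lipschitz curves $\gamma$
from $x$ to $y$ with $\tau(\gamma(s))=s$. These form a compact family by the
Arzel\`a--Ascoli theorem. So the union $J^+(x)\cap J^-(y)$ of their images is
compact.
\end{proof}

\end{document}
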